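\documentclass[twoside]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{chngcntr}
\counterwithout{subsection}{section}
\counterwithin{equation}{subsection}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{theoremA}{Theorem}
\renewcommand{\thetheoremA}{\Alph{theoremA}}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\shH}{\mathscr{H}}
\newcommand{\shV}{\mathscr{V}}
\newcommand{\shE}{\mathscr{E}}
\newcommand{\shF}{\mathscr{F}}
\newcommand{\shO}{\mathscr{O}}
\newcommand{\Dmod}{\mathcal{D}}
\newcommand{\Mmod}{\mathcal{M}}
\newcommand{\Nmod}{\mathcal{N}}
\newcommand{\KM}{\mathsf{V}}
\newcommand{\Xb}{\bar{X}}
\newcommand{\Yb}{\bar{Y}}
\newcommand{\Jb}{\bar{J}}
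\newcommand{\Ner}{\operatorname{Ner}}
\newcommand{\Nert}{\operatorname{Ner}_{\mathrm{tor}}}
\newcommand{\TZ}{T_{\ZZ}}
\newcommand{\dst}{\Delta^{\ast}}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\pair}[2]{\langle#1,#2\rangle}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\id}{id}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[N\'eron models for mixed Hodge structures]{Complex analytic N\'eron models for
variations of mixed Hodge structure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Schnell extended the family of intermediate Jacobians of a polarized variation of
Hodge structure of weight $-1$ to a Hausdorff analytic space over an arbitrary smooth
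partial compactification. We prove his theorem, and the analyticity of the closure of
the graph of an admissible normal function, for every admissible variation of mixed
Hodge structure with negative weights. In weights $\leq -3$ and with normal crossing
boundary, we obtain a Hausdorff analytic N\'eron model whose horizontal sections are
\emph{all} admissible normal functions, whatever their singularities. Examples show
that neither hypothesis can be omitted, and that a Hausdorff N\'eron model with
non-torsion singularities can exist in weight $-1$.
\end{abstract}
\maketitle

\section{Overview}

\subsection{Introduction}

Let $X$ be the complement of a nowhere dense analytic subset $D$ in a complex manifold
$\Xb$. A variation of mixed Hodge structure $\shH$ on $X$ with weights $\leq -1$ gives
a family $J(\shH) \to X$ of complex Lie groups
\[
  J(H) = H_{\CC}/(F^0 H + H_{\ZZ}) = \Ext^1_{\mathrm{MHS}}\bigl(\ZZ(0), H\bigr).
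\]
Algebraic cycles on smooth projective varieties lead to the pure case of weight $-1$.
Higher Chow cycles lead to lower weights, and cycles on open or singular varieties to
mixed variations. In each setting one would like a \emph{N\'eron model}: a family of
groups over $\Xb$ that extends $J(\shH)$, whose horizontal sections are the admissible
normal functions, and whose components over a point $x \in D$ correspond to the
singularities that these normal functions can have at $x$.

In answer to a question of P.~Griffiths, C.~Schnell \cite{Sch1} constructed the
identity component of such a model as a Hausdorff analytic space, with no hypothesis
on $D$ or on the monodromy. He then enlarged it to accommodate normal functions with
torsion singularities. His results have two limitations: $\shH$ has to be pure of
weight $-1$, and non-torsion singularities are left out.

In this paper we remove the first limitation entirely. We also determine the weights
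in which the second can be removed. Along a normal crossing divisor, a Hausdorff
N\'eron model for all admissible normal functions always exists in weights $\leq -3$,
and may fail to exist in weights $-1$ and $-2$. Along an arbitrary divisor, it may
fail to exist in any weight.

\subsection{Summary of the main results}

From now on, $\shH$ is a graded-polarizable variation of integral mixed Hodge
structure on $X$, admissible relative to $\Xb$, with weights $\leq -1$. Let
$(\Mmod, F)$ be the filtered $\Dmod$-module underlying the intermediate extension of
the \emph{dual} variation, and put $\shF = F_{-1}\Mmod$. This coherent sheaf extends
$(\shH_{\shO}/F^0)^{\vee}$. Let $T(\shF) = \Spec \Sym \shF$, and let $\TZ$ be the
\'etal\'e space of $j_{\ast}\shH_{\ZZ}$, where $j \colon X \to \Xb$ is the inclusion.
The duality pairing defines a holomorphic map $\eps \colon \TZ \to T(\shF)$. For a
polarized variation of weight $-1$, these are the objects of \cite{Sch1}.

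\begin{theoremA} \label{thm:A}
The map $\eps$ is a closed embedding, and $\Jb(\shH) = T(\shF)/\TZ$ is a Hausdorff
analytic space over $\Xb$ that extends $J(\shH)$. Its horizontal holomorphic sections
are exactly the admissible normal functions without singularities.
\end{theoremA}

The range of weights cannot be enlarged: in weight $0$, the image of $H_{\ZZ}$ in
$H_{\CC}/F^0 H$ need not be discrete, even over a point.

Theorem~\ref{thm:A} rests on a local estimate. Suppose that $\Xb = \Delta^n$ and
$X = (\dst)^n$, with coordinates $s_j = e^{2\pi i z_j}$, and that the monodromy is
unipotent. Let $\shV$ be an admissible extension of $\ZZ(0)$ by $\shH$, and let
$\shV^{\vee,e}$ be the canonical extension of its dual. Write
$\partial_j = \partial/\partial s_j$, and set
\[
  \shF_1(\shV) = F^1 \shV^{\vee,e}
     + \sum_{j=1}^n \shO \cdot \partial_j F^2 \shV^{\vee,e},
  \qquad
  \Sigma_{\alpha} = \{\, z \mid 0 \leq \Re z_j \leq 1, \ \Im z_j \geq \alpha \,\}.
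\]

\begin{theoremA} \label{thm:B}
Let $\sigma_1, \dotsc, \sigma_r$ generate $\shF_1(\shV)$ near the origin, and fix a norm
on the space $V_{\RR}$ of multivalued flat real sections of $\shV$. There are
constants $C, \alpha > 0$ such that
\[
  \norm{v} \leq C \Bigl( \abs{\bar{v}} + \max_i \abs{\pair{v}{\sigma_i}(z)} \Bigr)
\]
for all $v \in V_{\RR}$ and $z \in \Sigma_{\alpha}$. Here $\bar{v} \in \RR$ is the
image of $v$ in $\Gr^W_0$.
\end{theoremA}

The corresponding estimate in \cite{Sch1} uses derivatives of higher order, and also
bounds the images of $v$ under the powers of $\sum \Im z_j \cdot N_j$; we do not need
that refinement. The first derivatives cannot be dispensed with, because the Zucker
extension is not always Hausdorff \cite[\S33]{Sch1}. To prove
Theorem~\ref{thm:B}, we build one auxiliary admissible variation in which every $v$,
at every point $z$, can be completed to a real Hodge class. The size of such classes
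is controlled by a theorem of P.~Brosnan and G.~Pearlstein.

\begin{theoremA} \label{thm:C}
The graph of every admissible normal function $\nu \colon X \to J(\shH)$ has analytic
closure in $\Jb(\shH)$.
\end{theoremA}

We come to the full N\'eron model. A linear group is \emph{virtually unipotent} if it
has a subgroup of finite index that consists of unipotent elements.

\begin{theoremA} \label{thm:D}
There is a commutative analytic group $\Ner(\shH)$ over $\Xb$, not necessarily
Hausdorff, with identity component $\Jb(\shH)$, whose horizontal holomorphic sections
are exactly the admissible normal functions. Its components over $x$ correspond to
their singularities at $x$, and its formation commutes with pullback by submersions.
The open subgroup $\Nert(\shH)$ of torsion components is always Hausdorff. The whole
of $\Ner(\shH)$ is Hausdorff in each of the following cases:
\begin{enumerate}
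\item[(a)] $D$ is smooth.
\item[(b)] $\shH$ has weights $\leq -3$, and its local monodromy groups are virtually
unipotent. The second condition holds whenever $D$ has normal crossings.
\end{enumerate}
\end{theoremA}

Non-torsion singularities occur in every weight $\leq -3$, already over a curve
(\S\ref{subsec:hyper}). The last theorem shows that the hypotheses in (b) are needed.
It also shows that torsion singularities, which \cite[\S30]{Sch1} proposes as the
limit of the Hausdorff theory, are not the limit for an individual variation, even in
weight $-1$.

\begin{theoremA} \label{thm:E}
\begin{enumerate}
\item[(a)] For every $w \leq -1$, there is a polarized variation of weight $w$, on the
complement of finitely many lines through $0$ in a bidisk, that has no Hausdorff
N\'eron model of any kind. For $w = -1$ and $w = -2$, one can take two lines and
unipotent monodromy.
\item[(b)] There is a polarized variation $\shH$ of weight $-1$ on $(\dst)^2$, with
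unipotent monodromy, such that $\Ner(\shH)$ is Hausdorff and has a component of
infinite order over the origin.
\end{enumerate}
\end{theoremA}

The precise meaning of (a) is given in \S\ref{subsec:lowweight}.
Lemma~\ref{lem:hausdorff} is a necessary and sufficient condition for $\Ner(\shH)$ to be
Hausdorff, but it refers to the graphs of normal functions. We do not have such a
condition in terms of $\shH$ alone.

\subsection{Earlier work on N\'eron models}

Over a curve, intermediate Jacobians were extended by S.~Zucker \cite{Zu}, H.~Clemens
\cite{Cl}, and M.~Saito \cite{Sa2}. M.~Green, P.~Griffiths, and M.~Kerr \cite{GGK}
found a smaller model with slits. For smooth $D$, Saito \cite{Sa3} proved that this
model is Hausdorff in weight $-1$; he also treated pure variations of lower weight and
normal functions with torsion singularities.

Over a base of any dimension, Brosnan, Pearlstein, and Saito \cite{BPSa} defined a
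N\'eron model for pure variations of negative weight. It is a topological group, and
the gluing in \S\ref{subsec:neron} is modelled on theirs. K.~Kato, C.~Nakayama, and
S.~Usui \cite{KNU2} constructed N\'eron models by log mixed Hodge theory, for normal
crossing boundary and unipotent monodromy. These are log manifolds, and in general not
analytic spaces. The closest work is \cite{Sch1}, which contains
Theorems~\ref{thm:A} and~\ref{thm:C} and the assertion about $\Nert$ in the pure case
of weight $-1$; see \cite{Ch} for an exposition.

Several ideas come from elsewhere. The definition of $\Jb(\shH)$, and the restriction
to arcs, are adapted from \cite{Sch1}. Lemma~\ref{lem:approx} and the decomposition
of $u$ in Lemma~\ref{lem:class} follow \cite{Sch2}. The boundedness theorem of
\cite{BP} depends on the $\mathrm{SL}_2$-orbit theorem of \cite{KNU1}, and was applied
to Hodge classes in \cite{BPSc}. For o-minimality in mixed Hodge theory, see
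\cite{BBKT}. Since we use \cite{BP}, we do not obtain an independent proof of their
theorem on zero loci.

\subsection{Conventions} \label{subsec:conventions}

Section numbers in \cite{Sch1} refer to the arXiv preprint of October 2009.
A \emph{variation} is a graded-polarizable variation of mixed Hodge structure with a
torsion-free integral structure, admissible in the sense of \cite{Ka}. All
$\Dmod$-modules are left modules. We often use the fact that a mixed Hodge structure
with negative weights has no nonzero real vector in $F^0$.

Let $\shV$ be a variation and $x \in \Xb$. The \emph{local monodromy group} at $x$ is
the image of $\pi_1(U \cap X)$ for a small ball $U$ around $x$. We write $V_x$ for its
space of invariants, which is the stalk of $j_{\ast}\shV$; coefficients are indicated as
in $V_{x,\ZZ}$. An \emph{arc through $x$} is a holomorphic map $f \colon \Delta \to \Xb$
with $f(0) = x$ and $f(\dst) \subseteq X$. We reparametrize arcs so that
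$f^{\ast}\shV$ has unipotent monodromy $e^N$, and write $V_f \supseteq V_x$ for the
kernel of $N$ on the limit mixed Hodge structure. If $\shV$ has weights $\leq w$, then
so does $V_f$ \cite[1.2.1.3]{KNU2}.

A \emph{normal function} is a holomorphic section $\nu$ of $J(\shH)$ that is
horizontal, that is, satisfies Griffiths transversality. It corresponds to an extension
\begin{equation} \label{eq:ext}
  0 \to \shH \to \shV \to \ZZ(0) \to 0,
\end{equation}
the value of $\nu$ being the class in $\shV_{\shO}/F^0 = \shH_{\shO}/F^0$ of an integral
lift of $1$. It is \emph{admissible} if $\shV$ is \cite{Sa2}. Its \emph{singularity} at
$x$ is the class of $\shV_{\ZZ}$ in $(R^1 j_{\ast}\shH_{\ZZ})_x$. This class is zero if
and only if $V_{x,\ZZ} \to \ZZ$ is onto, and is torsion if and only if
$V_{x,\QQ} \to \QQ$ is onto. A section over $\Xb$ of an extension of $J(\shH)$ is called
horizontal if its restriction to $X$ is.

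\section{The construction of the analytic space}

\subsection{The coherent sheaf}

By \cite[Theorem~3.27]{Sa1}, the dual of a variation $\shV$ has an intermediate
extension to a mixed Hodge module on $\Xb$. Let $(\Mmod(\shV), F)$ be the underlying
filtered $\Dmod$-module, indexed so that $F_p$ restricts to $F^{-p}\shV_{\shO}^{\vee}$ on
$X$. It is regular holonomic, and has no nonzero submodule or quotient supported in
$D$. In particular, it is a subsheaf of $j_{\ast}\shV_{\shO}^{\vee}$ whose sections have
moderate growth. We put
\[
  \shF(\shV) = F_{-1}\Mmod(\shV), \qquad \shF = \shF(\shH).
\]
If $X = (\dst)^n \subseteq \Delta^n$ and the monodromy is unipotent, then
$F_p \Mmod(\shV) = \sum_k F_k \Dmod \cdot F^{k-p}\shV^{\vee,e}$ \cite[\S3]{Sa1}.
Therefore
\begin{equation} \label{eq:F1}
  \shF_1(\shV) \subseteq \shF(\shV).
\end{equation}

\begin{lemma} \label{lem:pairing}
For $v \in V_{x,\CC}$ and $\sigma \in \Mmod(\shV)_x$, the function $\pair{v}{\sigma}$ is
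holomorphic at $x$. Evaluation at $x$ identifies
$\Mmod(\shV)_x/\mathfrak{m}_x \Mmod(\shV)_x$ with the dual of $V_{x,\CC}$.
\end{lemma}

\begin{proof}
Let $D_1$ be the divisorial part of $D$, and write $\Mmod = \Mmod(\shV)$. By moderate
growth and Hartogs' theorem, $v$ defines a $\Dmod$-linear map $\Mmod \to \shO(\ast D_1)$
near $x$. The induced map to $\shO(\ast D_1)/\shO$ is zero, because its image is a
quotient supported in $D$. Hence $V_{x,\CC}$ is the space of germs of holomorphic
solutions of $\Mmod$. A linear form $\ell$ on $\Mmod_x/\mathfrak{m}_x\Mmod_x$ is the
same thing as a formal solution, namely
$\sigma \mapsto \sum_a \ell(\partial^a \sigma) s^a/a!$ in local coordinates. Formal
solutions of a regular holonomic module converge \cite{KK}.
\end{proof}

\begin{lemma} \label{lem:same}
For an admissible extension \eqref{eq:ext}, the restriction map $\shF(\shV) \to \shF$ is
an isomorphism.
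\end{lemma}

\begin{proof}
Intermediate extension preserves surjections, and morphisms of mixed Hodge modules are
strict for $F$. So the map is onto. It is an isomorphism over $X$, and $\shF(\shV)$ has
no sections supported in $D$.
\end{proof}

Let $p \colon T(\shF) \to \Xb$ be the projection. The sections of $p$ are the linear maps
$\shF \to \shO$. Local generators $\sigma_1, \dotsc, \sigma_r$ of $\shF$ over $U$ are
functions on $p^{-1}(U)$, and embed it as a closed subspace of $U \times \CC^r$. By the
two lemmas, every flat section $v$ of $\shH$ or $\shV$ over $U \cap X$ gives a
holomorphic section $\eps(v) = \pair{v}{-}$ of $T(\shF)$ over $U$. This defines
$\eps \colon \TZ \to T(\shF)$.

\subsection{Functoriality}

Let $f \colon \Yb \to \Xb$ be a holomorphic map of manifolds, let
$d = \dim \Xb - \dim \Yb$, and let $(\Mmod, F)$ underlie a mixed Hodge module $M$ on
$\Xb$. We use the following facts from \cite[\S2]{Sa1} and \cite[\S12]{Sch1}. The
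$\Dmod$-module $f^{\ast}\Mmod = \shO_{\Yb} \otimes f^{-1}\Mmod$ underlies the mixed Hodge
module $H^d f^! M(d)$. This is the usual pullback wherever $M$ is a variation, and
\begin{equation} \label{eq:pullback}
  F_p (f^{\ast}\Mmod) \subseteq
  \operatorname{im}\bigl( f^{\ast} F_p \Mmod \to f^{\ast}\Mmod \bigr).
\end{equation}
Indeed, equality holds for a submersion. For the inclusion of a smooth hypersurface
$t = 0$, let $\KM^{\bullet}$ be the Kashiwara--Malgrange filtration, with
$t\partial_t - \alpha$ nilpotent on $\Gr_{\KM}^{\alpha}$. Then $\Mmod/t\Mmod$ is the
cokernel of $t \colon \Gr_{\KM}^{-1}\Mmod \to \Gr_{\KM}^0 \Mmod$, and its Hodge filtration
is induced by $F_p \KM^0 \Mmod$. Every $f$ is locally a composition of maps of these two
kinds.

\begin{lemma} \label{lem:functorial}
Suppose that $Y = f^{-1}(X)$ is dense in $\Yb$. Let $\Nmod$ be the quotient of
$f^{\ast}\Mmod(\shV)$ by its sections supported in $\Yb - Y$. Then $\Nmod$ underlies a
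mixed Hodge module, of which $\Mmod(f^{\ast}\shV)$ is a subobject. Every local section of
$F_{-1}\Nmod$, and in particular of $\shF(f^{\ast}\shV)$, is an $\shO_{\Yb}$-linear
combination of pullbacks of sections of $\shF(\shV)$.
\end{lemma}

\begin{proof}
The sections supported in $\Yb - Y$ underlie a mixed Hodge submodule. The quotient
extends $f^{\ast}\shV^{\vee}$, and has no subobject supported in $\Yb - Y$. Its smallest
subobject with the same restriction to $Y$ is therefore the intermediate extension. The
last assertion follows from \eqref{eq:pullback}.
\end{proof}

\subsection{Restriction to arcs}

\begin{proposition} \label{prop:arc}
Let $\shV$ be a variation and $f$ an arc through $x$.
\begin{enumerate}
\item[(i)] $V_x$ is a mixed Hodge substructure of $V_f$.
\item[(ii)] If $v \in V_{f,\CC}$, and $\pair{v}{f^{\ast}\sigma}$ is bounded near $0$ for
every $\sigma \in \shF(\shV)_x$, then $v \in V_{x,\CC} + F^0 V_f$.
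\item[(iii)] If $v \in V_{x,\CC}$, and $\pair{v}{\sigma}(x) = 0$ for every
$\sigma \in \shF(\shV)_x$, then $v \in F^0 V_f$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $t$ be the coordinate on $\Delta$, and let
$\Mmod' = \Mmod(f^{\ast}\shV) \subseteq \Nmod$ be as in Lemma~\ref{lem:functorial}. We get
a morphism of mixed Hodge structures
\[
  \rho \colon \Mmod'/t\Mmod' \to \Nmod/t\Nmod.
\]
Its source is the cokernel of $N$ on the limit mixed Hodge structure of
$f^{\ast}\shV^{\vee}$, that is, $V_f^{\vee}$. Multiplication by $t$ is surjective on any
$\Dmod$-module supported at $0$. So the target is
$\Mmod(\shV)_x/\mathfrak{m}_x\Mmod(\shV)_x$, which is $V_{x,\CC}^{\vee}$ by
Lemma~\ref{lem:pairing}. Both identifications are given by the pairing, so $\rho$ is
dual to the inclusion $V_x \subseteq V_f$. Thus $V_x$ is the annihilator of the
substructure $\ker \rho$, which proves (i).

Any $\lambda \in F^1 V_f^{\vee}$ is represented by a section
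$\sigma' \in F_{-1}\KM^0 \Mmod'$, and $\lambda(v) = \pair{v}{\sigma'}(0)$. In the
situation of (iii), this is zero by Lemma~\ref{lem:functorial}; hence $v \in F^0 V_f$.

For (ii), we must show that $\lambda(v) = 0$ if $\rho(\lambda) = 0$. In that case, the
class of $\sigma'$ in $\Gr_{\KM}^0 \Nmod$ lies in the image of
$t \colon \Gr_{\KM}^{-1}\Nmod \to \Gr_{\KM}^0\Nmod$. This map underlies the morphism
$\operatorname{Var}$ of mixed Hodge structures, and so it is strict for $F$. Moreover,
$F_{-1}\KM^{>0}\Nmod = t F_{-1}\KM^{>-1}\Nmod$, as for every mixed Hodge module. It
follows that $\sigma' = t\sigma''$ with $\sigma'' \in F_{-1}\Nmod$. The function
$\pair{v}{\sigma''}$ is bounded by Lemma~\ref{lem:functorial}, and so
$\pair{v}{\sigma'}(0) = 0$.
\end{proof}

\subsection{Reduction to the normal crossing case}

In this section and the next, we assume Theorem~\ref{thm:B}; its proof in
Part~\ref{sec:nc} is independent of them. Let $\nu$ be an admissible normal function,
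with extension \eqref{eq:ext}. Let $\Lambda_{\nu} \subseteq p^{-1}(X)$ be the set of
points $\eps(v)$, where $v$ runs through the lifts of $1$ in the fibers of $\shV_{\ZZ}$.
The map from $\shH_{\RR}$ to $\shH_{\shO}/F^0$ is injective on each fiber. Therefore
$\Lambda_{\nu}$ is a closed submanifold of $p^{-1}(X)$, isomorphic to the covering space
of $X$ formed by these lifts. For $\nu = 0$, it is the part of $\eps(\TZ)$ over $X$.

\begin{theorem} \label{thm:closure}
The closure $\bar{\Lambda}_{\nu}$ of $\Lambda_{\nu}$ in $T(\shF)$ is an analytic subset.
\end{theorem}

\begin{proof}
Fix $x \in D$, and generators $\sigma_1, \dotsc, \sigma_r$ of $\shF = \shF(\shV)$ on a
ball $U$ around $x$. Let $\pi \colon \Yb \to U$ be a proper modification, an isomorphism
over $X$, such that $\Yb$ is smooth and $\pi^{-1}(D)$ is a normal crossing divisor. At
each $y \in \pi^{-1}(x)$, choose coordinates adapted to this divisor, and extract
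suitable roots of them. This gives a map $f_y \colon \Delta^n \to U$ that sends
$(\dst)^n$ into $X$, and for which $f_y^{\ast}\shV$ has unipotent monodromy. By
Theorem~\ref{thm:B}, \eqref{eq:F1}, and Lemma~\ref{lem:functorial}, there are constants
$C_y$ and $\alpha_y$ such that
\begin{equation} \label{eq:finite}
  \norm{v} \leq C_y \Bigl( 1 + \max_i \abs{\pair{v}{f_y^{\ast}\sigma_i}(z)} \Bigr)
\end{equation}
for all $z \in \Sigma_{\alpha_y}$ and all integral lifts $v$ of $1$. Because $\pi$ is
proper, the images of finitely many of the strips $\Sigma_{\alpha_y}$ cover a dense
subset of a ball $U' \Subset U$ around $x$.

Let $\Omega \subseteq U' \times \CC^r$ be the product of $U'$ with a ball of finite
radius. Over these finitely many strips, the points of $\Lambda_{\nu} \cap \Omega$ have
the form
\begin{equation} \label{eq:param}
  \bigl( f_y(s), \pair{v}{f_y^{\ast}\sigma_1}(z), \dotsc,
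     \pair{v}{f_y^{\ast}\sigma_r}(z) \bigr), \qquad z \in \Sigma_{\alpha_y}.
\end{equation}
By \eqref{eq:finite}, only finitely many $v$ occur. Each
$\pair{v}{f_y^{\ast}\sigma_i}$ is a polynomial in $z$ whose coefficients are meromorphic
in $s$, with poles along $s_1 \dotsm s_n = 0$. The points \eqref{eq:param} in $\Omega$
thus form a set definable in the o-minimal structure $\RR_{\mathrm{an},\exp}$
\cite{DM}. This set is dense in $\Lambda_{\nu} \cap \Omega$, because
$\Lambda_{\nu} \to X$ is a local homeomorphism. Taking its closure and removing the part
over $D$, we find that $\Lambda_{\nu} \cap \Omega$ is definable. Finally, a definable
closed analytic subset of the complement of a definable analytic set has analytic
closure \cite[Theorem~4.4]{PS}.
\end{proof}

\begin{corollary} \label{cor:arc}
Let $\tau \in \bar{\Lambda}_{\nu}$ lie over $x$. There are an arc $f$ through $x$ and a
lift $v \in V_{f,\ZZ}$ of $1$ such that $\eps(v)$ converges to $\tau$ along $f$. They
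satisfy
\begin{equation} \label{eq:hodge-mod}
  v \in V_{x,\CC} + F^0 V_f,
\end{equation}
and if the singularity of $\nu$ at $x$ is torsion, then $v \in V_{x,\ZZ}$. If $A$ is an
analytic subset of a neighborhood of $\tau$, and $\tau$ is in the closure of
$\Lambda_{\nu} - A$, then we can arrange that $\eps(v)$ avoids $A$ over $\dst$.
\end{corollary}

\begin{proof}
The first assertion is the case $A = \emptyset$ of the last. Curve selection in the
analytic set $\bar{\Lambda}_{\nu}$ gives a holomorphic disk centered at $\tau$ whose
other points lie outside $A \cup p^{-1}(D)$, hence in $\Lambda_{\nu}$. Its projection is
an arc $f$, and over $\dst$ it is given by a section $v$ of $f^{\ast}\shV_{\ZZ}$. The
functions $\pair{v}{f^{\ast}\sigma}$ are the restrictions to the disk of the functions
$\sigma \in \shF_x$. They are bounded, so Proposition~\ref{prop:arc} gives
\eqref{eq:hodge-mod}.

If the singularity is torsion, then $V_f/V_x$ is rationally a quotient of $H_f$, and has
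negative weights. The image of $v$ in it is rational and lies in $F^0$, so it is zero.
Thus the integral vector $v$ is invariant under the local monodromy group.
\end{proof}

\subsection{The construction of the quotient}

We now prove the first sentence of Theorem~\ref{thm:A}. Suppose that $h \in H_{x,\ZZ}$
satisfies $\eps(h)(x) = 0$. By Proposition~\ref{prop:arc}(iii), $h \in F^0 H_f$ for any
arc $f$ through $x$, and so $h = 0$. Thus $\eps$ is injective.

Apply Corollary~\ref{cor:arc} to $\nu = 0$. It says that every
$\tau \in \bar{\Lambda}_0$ has the form $\eps(h)(x)$ with $h \in H_{x,\ZZ}$. Hence
$\eps(\TZ) = \bar{\Lambda}_0$ is closed. Let $A$ be the image of the local section
$\eps(h)$. If $\tau$ were in the closure of $\Lambda_0 - A$, the corollary would give
$h' \in H_{x,\ZZ}$ with $h' \neq h$ and $\eps(h')(x) = \tau$, contrary to injectivity.
So $\eps(\TZ)$ coincides with $A$ near $\tau$, and $\eps$ is a closed embedding.

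Translations by local sections of $\TZ$ are automorphisms of $T(\shF)$. The quotient map
$q \colon T(\shF) \to \Jb(\shH)$ is therefore open. It is locally injective because the
zero section is open in $\eps(\TZ)$, and the equivalence relation is closed because
$\eps(\TZ)$ is closed. So $\Jb(\shH)$ is a Hausdorff analytic space, and $q$ is a local
isomorphism. \qed

\section{The normal crossing case with unipotent monodromy} \label{sec:nc}

\subsection{The normal form of the period map}

We work in the setting of Theorem~\ref{thm:B}. Let $N_1, \dotsc, N_n$ be the logarithms
of the monodromy operators on $V_{\CC}$. Put $N(z) = \sum z_j N_j$ and $y_j = \Im z_j$,
and let $\Phi(z)$ be the Hodge filtration. By \cite{Ka}, the filtration
$e^{-N(z)}\Phi(z)$ is a holomorphic function of $s \in \Delta^n$. Its value $F$ at the
origin and the relative weight filtration $M$ form a mixed Hodge structure, for which
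each $N_j$ is a morphism of type $(-1,-1)$.

Grade $V_{\CC}$ by the spaces $I^p = \bigoplus_q I^{p,q}$ of Deligne's decomposition.
Then $F^p = \bigoplus_{k \geq p} I^k$, and $N_j$ has degree $-1$. Since
$V \to \ZZ(0)$ is a morphism of mixed Hodge structures, $I^p \subseteq H_{\CC}$ for
$p \neq 0$. Near $s = 0$, we can write
\[
  \Phi(z) = e^{N(z)} g(s) F, \qquad g = \id + g_{-1} + g_{-2} + \dotsb,
\]
where $g_{-k}$ is holomorphic in $s$ and has degree $-k$. Consider the operator
\[
  \theta_j = \bigl( e^{N(z)} g \bigr)^{-1} \partial_j \bigl( e^{N(z)} g \bigr)
    = g^{-1}\partial_j g + \frac{g^{-1} N_j g}{2\pi i s_j}.
\]
All its components have negative degree, and it maps $F^p$ into $F^{p-1}$ by
transversality. So it is homogeneous of degree $-1$. Comparing the two expressions for
$\theta_j$, we obtain
\begin{equation} \label{eq:theta}
  \theta_j = \partial_j g_{-1} + \frac{N_j}{2\pi i s_j}, \qquad
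  N_j g - g N_j = O(\abs{s_j}).
\end{equation}

\subsection{Almost invariant vectors}

Put $B(z,v) = \max_i \abs{\pair{v}{\sigma_i}(z)}$, and for $u \in H_{\CC}$ put
\[
  \norm{u}_z = \norm{u} + \sum_{j=1}^n \frac{\norm{N_j u}}{\abs{s_j}}.
\]
Below, $C$ denotes various constants that do not depend on $z$ or on the vectors
involved.

\begin{lemma} \label{lem:approx}
If $\alpha$ is large, then for all $z \in \Sigma_{\alpha}$ and $v \in V_{\CC}$, there is
a vector $u \in H_{\CC}$ with
\[
  v - e^{N(z)} u \in \Phi^0(z) \qquad \text{and} \qquad \norm{u}_z \leq C B(z,v).
\]
\end{lemma}

\begin{proof}
Let $w = g^{-1} e^{-N(z)} v$, and let $w^-$ be the sum of its components of negative
degree. If a linear form $\ell$ on $V_{\CC}$ vanishes on $F^{1-k}$, then
$\sigma_{\ell} = \ell \circ g^{-1} e^{-N(z)}$ is a section of $F^k \shV^{\vee,e}$. We have
\[
  \pair{v}{\sigma_{\ell}} = \ell(w), \qquad
  \pair{v}{\partial_j \sigma_{\ell}} = -\ell(\theta_j w).
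\]
The first formula, with $k = 1$, gives $\norm{w^-} \leq C B(z,v)$. The part of
$\theta_j w$ in degrees $\leq -2$ is $\theta_j w^-$. So the second formula, with $k = 2$,
gives $\norm{\theta_j w^-} \leq C B(z,v)$. By \eqref{eq:theta}, it follows that
$\norm{N_j w^-} \leq C \abs{s_j} B(z,v)$.

Now take $u = g w^-$. It lies in $\bigoplus_{p<0} I^p \subseteq H_{\CC}$, and
$v - e^{N(z)}u = e^{N(z)} g (w - w^-)$ lies in $\Phi^0(z)$. The bound on $\norm{u}_z$
follows from the second half of \eqref{eq:theta}.
\end{proof}

\subsection{An auxiliary variation}

Our aim is to write $e^{N(z)}u$ as the image of a real Hodge class of controlled size,
under a flat map that depends neither on $z$ nor on $u$. Choose $d$ such that
$N_j^{2d+1} = 0$ on $H_{\CC}$ for every $j$.

Let $S_j$ be the space of polynomials of degree $\leq 2d$ in a variable $\xi_j$. Let
$N_j$ act on it as $-d/d\xi_j$, and the other $N_k$ as zero. Define $F^p S_j$ at the
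point $z$ to consist of the multiples of $(\xi_j - z_j)^{d+p}$, for $\abs{p} \leq d$. This
is a polarized variation of weight $0$ on $(\dst)^n$, namely a Tate twist of the $2d$-th
symmetric power of the variation of the Tate curve. At the point $z$, it contains the
real Hodge class
\[
  q_j = (\xi_j - z_j)^d (\xi_j - \bar{z}_j)^d = P_j(N_j)\, \xi_j^{2d}.
\]
Since $q_j$ is monic, the polynomial $P_j$ has constant term $1$. Its other coefficients
are polynomials in $z_j$ and $\bar{z}_j$.

For $0 \leq k \leq n$, let $K_k = H_{\QQ} \cap \ker N_1 \cap \dotsb \cap \ker N_k$. Define
\[
  \shE = \bigoplus_{k=0}^n S_{k+1} \otimes \dotsb \otimes S_n \otimes (K_k \oplus K_k),
\]
where the last factor is regarded as a \emph{constant} Hodge structure of type $(0,0)$.
Then $\shE$ is a polarizable variation of weight $0$ with unipotent monodromy. The tensor
product $S_{k+1} \otimes \dotsb \otimes S_n$ is the free module over
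$\QQ[N_{k+1}, \dotsc, N_n]/(N_{k+1}^{2d+1}, \dotsc, N_n^{2d+1})$ generated by
$\mu_k = \prod_{j>k} \xi_j^{2d}$. So there is a unique $\CC$-linear map
$\varphi \colon E_{\CC} \to H_{\CC}$ that commutes with all the $N_j$ and satisfies
\[
  \varphi\bigl( \mu_k \otimes (c', c'') \bigr) = c' + i c''
  \qquad \text{for $c', c'' \in K_k$.}
\]
It is a morphism of complex local systems, and need not respect any filtration.

\begin{lemma} \label{lem:class}
Let $z \in \Sigma_1$ satisfy $y_1 \geq \dotsb \geq y_n$, and let $u \in H_{\CC}$. Then
there is a real Hodge class $e$ in the fiber of $\shE$ at $z$ such that
\[
  \varphi(e) = e^{N(z)} u \qquad \text{and} \qquad \norm{e} \leq C \norm{u}_z.
\]
\end{lemma}

\begin{proof}
Let $p_k$ be the orthogonal projection onto $K_{k,\CC}$ for a fixed hermitian inner
product; thus $p_0 = \id$. Put $u_k = p_k u - p_{k+1}u$ for $k < n$, and $u_n = p_n u$.
Then $u = \sum u_k$ and $u_k \in K_{k,\CC}$. For $k < n$, we have
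\[
  \norm{u_k} \leq \norm{u - p_{k+1}u} \leq C \sum_{j \leq k+1} \norm{N_j u}
    \leq C e^{-2\pi y_{k+1}} \norm{u}_z,
\]
while $\norm{u_n} \leq \norm{u}$. The operators $P_j(N_j)$ are unipotent on $K_{k,\CC}$,
so we may define
\[
  c_k = \prod_{j>k} \bigl( P_j(N_j)^{-1} e^{z_j N_j} \bigr) u_k, \qquad
  e_k = q_{k+1} \otimes \dotsb \otimes q_n \otimes (\Re c_k, \Im c_k).
\]
Then $e_k$ is a real Hodge class at $z$, and
$\varphi(e_k) = \prod_{j>k} P_j(N_j) c_k = e^{N(z)} u_k$. These formulas are polynomial
in $z_j$ and $\bar{z}_j$, and involve only the indices $j > k$. Hence
$\norm{e_k} \leq C y_{k+1}^m \norm{u_k}$ for $k < n$, with a fixed exponent $m$, and
$\norm{e_n} \leq C \norm{u_n}$. As $y^m e^{-2\pi y}$ is bounded, $e = \sum e_k$ has the
required properties.
\end{proof}

\subsection{Proof of the main estimate}

Every real mixed Hodge structure has a real grading $\hat{Y}$ of its weight filtration,
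the \emph{$\mathfrak{sl}_2$-splitting}, which commutes with morphisms. We need the
following result.

\begin{theorem}[{\cite[Corollary~2.34]{BP}}] \label{thm:BP}
For an admissible variation of mixed Hodge structure on $(\dst)^n$ with unipotent
monodromy, the $\mathfrak{sl}_2$-splitting $\hat{Y}(z)$ is a bounded function of
$z \in \Sigma_1$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
There are finitely many orderings of the $y_j$, so we may assume that
$y_1 \geq \dotsb \geq y_n$. Extend $\varphi$ by zero on $V_{\CC}$. Let $\shV'$ have the
same integral local system and weight filtration as $\shV \oplus \shE$, but the Hodge
filtration
\[
  \Phi'(z) = (\id + \varphi)\bigl( \Phi(z) \oplus \Phi_{\shE}(z) \bigr).
\]
The automorphism $\id + \varphi$ is flat, preserves $W$, and acts trivially on $\Gr^W$,
because $\shE$ has weight $0$ and $\varphi$ takes values in $W_{-1}$. So $\shV'$ is a
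graded-polarizable variation of mixed Hodge structure. It is admissible: the relative
weight filtrations are those of $\shV \oplus \shE$, and $\id + \varphi$ extends to an
automorphism of the canonical extension that preserves $W$.

Given $v \in V_{\RR}$ and $z \in \Sigma_{\alpha}$, choose $u$ by
Lemma~\ref{lem:approx}, and then $e$ by Lemma~\ref{lem:class}. We have
$\norm{e} \leq C B(z,v)$. The vector
\[
  v + e = \bigl( v - \varphi(e) \bigr) + (\id + \varphi)e
\]
is real, and lies in $\Phi'^{\,0}(z)$ and in $W_0 = V'$. It thus defines a morphism from
$\RR(0)$ to the fiber of $\shV'$ at $z$, and so $\hat{Y}(z)(v+e) = 0$.

Let $\Pi(z)$ be the projection onto $\ker \hat{Y}(z)$ along $W_{-1}$. It is a fixed
polynomial in $\hat{Y}(z)$, hence bounded by Theorem~\ref{thm:BP}. If
$v_0 \in V_{\RR}$ is a fixed lift of $1$, then
\[
  v + e = \Pi(z)(v + e) = \Pi(z)(\bar{v} v_0 + e).
\]
Therefore $\norm{v} \leq C(\abs{\bar{v}} + \norm{e}) \leq C(\abs{\bar{v}} + B(z,v))$.
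\end{proof}

\section{Admissible normal functions}

\subsection{Horizontal sections}

The following proposition completes the proof of Theorem~\ref{thm:A}.

\begin{proposition} \label{prop:sections}
Restriction to $X$ is a bijection from the horizontal holomorphic sections of
$\Jb(\shH)$ to the admissible normal functions without singularities.
\end{proposition}

\begin{proof}
Restriction is injective because $\Jb(\shH)$ is Hausdorff, so the question is local. If
$\nu$ is admissible and has no singularity at $x$, choose a lift $v \in V_{x,\ZZ}$ of
$1$. Then $q \circ \eps(v)$ is a holomorphic section that extends $\nu$.

Conversely, a horizontal holomorphic section lifts locally to a linear map
$\psi \colon \shF \to \shO$. Over $X$, this is a single-valued section of
$\shH_{\shO}/F^0$. The corresponding extension has
$\shV_{\ZZ} = \shH_{\ZZ} \oplus \ZZ$, so there is no singularity. Its Hodge filtration is
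$F^p\shH$ for $p \geq 1$, and $F^p \shH + \shO \cdot (-\tilde{\psi}, 1)$ for $p \leq 0$,
where $\tilde{\psi}$ is any lift of $\psi$ to $\shH_{\shO}$.

Admissibility is tested on arcs $f$ \cite{Ka}. The relative weight filtration exists,
because $(\shV_{\QQ}, W)$ is a direct sum. By \eqref{eq:F1} and
Lemma~\ref{lem:functorial}, $f^{\ast}\psi$ pairs holomorphically with
$F^1 (f^{\ast}\shH)^{\vee,e}$. It therefore lifts to a holomorphic section of the
canonical extension of $f^{\ast}\shH$. So the Hodge filtration extends to the canonical
extension of $f^{\ast}\shV$, with $\Gr_F \Gr^W$ locally free.
\end{proof}

\subsection{Graphs of admissible normal functions}

Let $\Gamma_{\nu} \subseteq J(\shH)$ be the graph of an admissible normal function, and
$\bar{\Gamma}_{\nu}$ its closure in $\Jb(\shH)$. We have
$q^{-1}(\Gamma_{\nu}) = \Lambda_{\nu}$, and $q$ is a surjective local isomorphism. Hence
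$q^{-1}(\bar{\Gamma}_{\nu}) = \bar{\Lambda}_{\nu}$, and Theorem~\ref{thm:C} follows from
Theorem~\ref{thm:closure}.

\begin{proposition} \label{prop:easy}
Suppose that $\bar{\Gamma}_{\nu}$ meets the fiber over $x$. If the singularity of $\nu$
at $x$ is torsion, or if $D$ is smooth at $x$, then $\nu$ has no singularity at $x$.
\end{proposition}

\begin{proof}
Take $f$ and $v$ as in Corollary~\ref{cor:arc}. The corollary settles the torsion case.
If $D$ is smooth at $x$, the loop defined by $f$ generates a subgroup of finite index in
the local fundamental group. Then $v$ has a finite orbit, whose average is a lift of $1$
in $V_{x,\QQ}$. So the singularity is torsion.
\end{proof}

\subsection{The N\'eron model} \label{subsec:neron}

For each open set $U \subseteq \Xb$ and each normal function $\nu$ on $U \cap X$ that is
admissible relative to $U$, take a copy of $\Jb(\shH)\vert_U$. Denote its points by
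$a + [\nu]$. Given two such normal functions, the set where $\mu = \nu - \nu'$ has no
singularity is open, and $\mu$ extends over it to a section $\bar{\mu}$ of $\Jb(\shH)$.
Over this open set, we glue the two copies by the rule
\[
  a + [\nu] = \bigl( a + \bar{\mu}(x) \bigr) + [\nu'], \qquad a \in \Jb(\shH)_x.
\]
Since $\mu \mapsto \bar{\mu}$ is additive, the cocycle condition holds. The result is a
commutative analytic group $\Ner(\shH)$ over $\Xb$. Its fiber over $x$ is an extension of
the group of singularities at $x$ by the connected Lie group $\Jb(\shH)_x$. The
components with torsion singularity form an open subgroup $\Nert(\shH)$.

Every admissible $\nu$ extends to the section $0 + [\nu]$. Conversely, a horizontal
holomorphic section is locally of the form $\sigma + [\nu]$, with $\sigma$ a horizontal
section of $\Jb(\shH)$. By Proposition~\ref{prop:sections}, its restriction to $X$ is
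admissible. If that restriction is zero, then $\nu$ has no singularities and
$\sigma = -\bar{\nu}$, so the section is zero. Horizontal holomorphic sections therefore
correspond bijectively to admissible normal functions.

A submersion is locally a projection $g \colon U \times \Delta^k \to U$. Both $\shF$ and
$j_{\ast}\shH_{\ZZ}$ commute with $g^{\ast}$, and hence so does $\Jb$. An admissible normal
function for $g^{\ast}\shH$ has the same singularities as the pullback of its restriction
to $U \times \{0\}$. So $\Ner$ commutes with $g^{\ast}$ as well.

\begin{lemma} \label{lem:hausdorff}
The space $\Ner(\shH)$ is Hausdorff if and only if, for every locally defined admissible
normal function $\nu$, the closure $\bar{\Gamma}_{\nu}$ has no points over the set where
$\nu$ is singular. The same holds for $\Nert(\shH)$ and normal functions with torsion
singularities.
\end{lemma}

\begin{proof}
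Suppose that two distinct points $a + [\nu]$ and $a' + [\nu']$ cannot be separated. They
lie over the same point $x$, and not in a common chart, so $\mu = \nu - \nu'$ is singular
at $x$. By the gluing rule, there are sequences $a_m \to a$ and $a_m' \to a'$ such that
$a_m' - a_m$ lies on the graph of $\bar{\mu}$. That graph is contained in
$\bar{\Gamma}_{\mu}$, and so $a' - a \in \bar{\Gamma}_{\mu}$.

Conversely, suppose that $\nu$ is singular at $x$, and that $\nu(x_m) \to a$ for a
sequence $x_m \to x$ in $X$. Then the sequence $\nu(x_m)$ has the two distinct limits
$a + [0]$ and $0 + [\nu]$.
\end{proof}

Together with Proposition~\ref{prop:easy}, this proves all of Theorem~\ref{thm:D} except
for case (b).

\subsection{Weights at most $-3$}

\begin{lemma} \label{lem:Nv}
Suppose that $D$ has normal crossings at $x$, and that the local monodromy is unipotent,
with logarithms $N_1, \dotsc, N_k$. Let $f$ be an arc through $x$, and let
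$v \in V_{f,\QQ}$ satisfy \eqref{eq:hodge-mod}. Then each $N_j v$ is a Hodge class of type
$(-1,-1)$ in $H_f$.
\end{lemma}

\begin{proof}
Let $(M,F)$ be the limit mixed Hodge structure at $x$. The one along $f$ is
$(M, e^{N(w)}F)$ for some $w \in \CC^k$, and $V_f = \ker N(a)$, where $a_j > 0$ is the
order of contact of $f$ with the $j$-th branch of $D$. Each $N_j$ is a morphism of type
$(-1,-1)$ from $V_f$ to $H_f$, and kills $V_x$. Since $V_f$ has weights $\leq 0$, the
rational vector $N_j v$ lies in $M_{-2} \cap F^{-1}H_f$.
\end{proof}

If $\shH$ has weights $\leq -3$, then so does $H_f$, and the lemma gives $N_j v = 0$. For
a general divisor, we propagate this conclusion along the exceptional fiber of a
resolution.

\begin{proposition} \label{prop:three}
Suppose that $\shH$ has weights $\leq -3$, and that its local monodromy group at
$x \in D$ is virtually unipotent. If $\bar{\Gamma}_{\nu}$ meets the fiber over $x$, then
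$\nu$ has no singularity at $x$.
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:easy}, it is enough to show that the singularity is torsion.
Corollary~\ref{cor:arc} provides an arc $f$, a lift $v \in V_{f,\ZZ}$ of $1$, and a vector
$b \in V_{x,\CC}$ with $v - b \in F^0 V_f$.

Let $U$ be a small ball around $x$. Choose a finite \'etale cover of $U \cap X$ on which
the monodromy group of $\shH$, and hence that of $\shV$, is unipotent. Extend it to a
finite map $U' \to U$ with $U'$ normal. After a reparametrization, $f$ lifts to $U'$; let
$x'$ be the center of the lift. Shrinking $U$, choose a projective resolution
$\Yb \to U'$, an isomorphism over $X$, such that the preimage of $D$ and the fiber $Z$
over $x'$ are simple normal crossing divisors. Then $Z$ is connected, and its components
are smooth and projective. We pull $\shV$ and $b$ back to the preimage $Y$ of $X$.

For $y \in Z$, the invariants $V_y$ form a mixed Hodge substructure of the limit at $y$.
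Call $v_y \in V_{y,\QQ}$ \emph{distinguished} if it lifts $1$ and $v_y - b \in F^0 V_y$.
There is at most one such vector, because $H_y$ has negative weights. By
Lemma~\ref{lem:Nv}, $v$ is distinguished at the point where the lift of $f$ to $\Yb$
meets $Z$.

Let $Z_1$ be a component of $Z$ that has a distinguished vector $v_y$ at one point $y$.
Let $Z_1^{\circ}$ be the complement in $Z_1$ of the other boundary components. The
invariants under the monodromy around $Z_1$ form admissible variations
$\shH_1 \subseteq \shV_1$ on $Z_1^{\circ}$, whose local invariants at any $y' \in Z_1$ are
$H_{y'}$ and $V_{y'}$ \cite{Ka,Sa1}. The existence of $v_y$ shows that $\shV_1$ is
rationally an extension of $\QQ(0)$ by $\shH_1$.

The variation $\shH_1$ has weights $\leq -3$. Its monodromy group is unipotent, because
loops in $Z_1^{\circ}$ lift to loops in $Y$. By the semisimplicity theorem, its graded
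pieces are constant. Since $H^1(Z_1^{\circ}, \QQ)$ has weights $\leq 2$, the mixed Hodge
structure $H^1(Z_1^{\circ}, \shH_1)$ has weights $\leq -1$. The connecting morphism from
$\QQ(0)$ to it is therefore zero, and so $L = H^0(Z_1^{\circ}, \shV_1)$ maps onto
$\QQ(0)$.

By the theorem of the fixed part \cite{SZ,Sa1}, $L$ is a mixed Hodge substructure of
$V_{y'}$ for every $y' \in Z_1$, and its structure does not depend on $y'$. Note that
$b \in L_{\CC}$. The quotient $V_y/L$ has negative weights, and the image of $v_y$ in it
is rational and lies in $F^0$. Hence $v_y \in L$ and $v_y - b \in F^0 L$. The flat section
$v_y$ is thus distinguished at every point of $Z_1$.

Because $Z$ is connected, every component of $Z$ carries such a section. By uniqueness,
these sections agree on the intersections. They glue to a section over $Z$ of the direct
image of $\shV_{\QQ}$, and this extends to a neighborhood of the compact set $Z$. We
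obtain a flat rational lift of $1$ on a finite \'etale cover of $U'' \cap X$, for a
smaller ball $U''$ around $x$. Its trace shows that $V_{x,\QQ} \to \QQ$ is onto.
\end{proof}

Case (b) of Theorem~\ref{thm:D} now follows from Lemma~\ref{lem:hausdorff}. If $D$ has
normal crossings, each local monodromy group is generated by finitely many commuting
quasi-unipotent elements, and so it is virtually unipotent. \qed

\section{Examples}

\subsection{Weights $-1$ and $-2$} \label{subsec:lowweight}

Suppose that an admissible normal function $\nu$ is singular at $x$, and vanishes along
an arc through $x$. Consider any Hausdorff space over $\Xb$ that extends $J(\shH)$, and
to which $\nu$ and $0$ extend as continuous sections. The two sections must agree at
$x$, although their singularities differ. So no Hausdorff space can be a N\'eron model,
whatever its identity component. This is the meaning of Theorem~\ref{thm:E}(a).

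Let $X = (\dst)^2$. For $w = -2$, take $\shH = \ZZ(1)$, so that
$J(\shH) = X \times \CC^{\ast}$. For $w = -1$, take the family of elliptic curves
$\CC^{\ast}/(s_1 s_2)^{\ZZ}$, as in \cite[\S34]{Sch1}. In both cases, $s_1/s_2$ is an
admissible normal function that is singular at the origin and vanishes on the diagonal.

\subsection{Hypergeometric examples in lower weights} \label{subsec:hyper}

Let $w = -r-1$ with $r \geq 2$, and consider the Dwork family
\[
  x_0^{r+1} + \dotsb + x_r^{r+1} = (r+1)\psi\, x_0 \dotsm x_r.
\]
The part of its primitive middle cohomology that is fixed by the diagonal symmetries
descends to a polarized variation $\shH_0$ on $C = \PP^1 - \{0, 1, \infty\}$, with
coordinate $t = \psi^{-r-1}$. It has rank $r$ and weight $r-1$. Its monodromy is a single
unipotent Jordan block at $0$, and a pseudo-reflection at $1$; at $\infty$, the
eigenvalues are the $(r+1)$-th roots of unity other than $1$ \cite{Kz}. Put
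$\shH = \shH_0(r)$, which has weight $w$. Higher normal functions for variations of this
kind are well known \cite{GK}. We recall why one exists.

There are no invariants or coinvariants at $\infty$, so $H^1(C, \shH_{\QQ})$ has dimension
$r$ and $H^2(\PP^1, j_{\ast}\shH_{\QQ}) = 0$. Restriction to punctured disks around $0$,
$1$, and $\infty$ is therefore onto the sum of the three local cohomology groups. These
have dimensions $1$, $r-1$, and $0$, so restriction is an isomorphism of mixed Hodge
structures. The coinvariants of $\shH_0$ at $0$ are $\QQ(1-r)$, and so the local group
for $\shH$ at $0$ is $\QQ(0)$. Thus $H^1(C, \shH_{\QQ})$ contains a Hodge class that is
nonzero at $0$. Since $\Ext^2$ vanishes for mixed Hodge structures, a multiple of it is
the class of an admissible normal function $\nu$ \cite{Sa1,Sa2}. The singularity of $\nu$
at $0$ is not torsion. The one at $\infty$ is torsion, and after passing to a multiple,
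we may assume that it is zero.

Pull back to the $\psi$-line. Both $\shH$ and the extension $\shV$ have trivial monodromy
around $\psi = 0$, and so extend over that point. A flat lift of $1$ near $t = \infty$
gives a holomorphic section of $\shH_{\shO}/F^0$ near $\psi = 0$ that is equivariant for
the covering group. This group has no invariants on the fiber at $\psi = 0$. Hence $\nu$
vanishes at $\psi = 0$. Its cohomology class on
$C' = \{\psi \in \CC \mid \psi^{r+1} \neq 1\}$ is still not torsion, since $C' - \{0\}$ is
a finite \'etale cover of $C$.

Now let $X \subseteq \Delta^2$ be the complement of the lines
$s_2(s_1^{r+1} - s_2^{r+1}) = 0$, and pull back by $\psi = s_1/s_2$. The local
fundamental group at the origin maps onto $\pi_1(C')$, so the pullback of $\nu$ is
singular there. It vanishes on the line $s_1 = 0$. This completes the proof of
Theorem~\ref{thm:E}(a). \qed

\subsection{A Hausdorff model with a component of infinite order}

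Let $L = \ZZ e_1 \oplus \ZZ e_0$, with $N e_1 = e_0$, $N e_0 = 0$, and $F^0 = \CC e_1$, be
the nilpotent orbit of the Tate curve. Let $G$ be the first cohomology of an elliptic
curve. We define two polarized nilpotent orbits of weight $-1$ in two variables:
\begin{align*}
  A &= L, & N_1 &= N_2 = N; \\
  B &= L \otimes L \otimes G, & N_1 &= N \otimes 1 \otimes 1, \quad
     N_2 = 1 \otimes N \otimes 1.
\end{align*}
Put $H = A \oplus B$, with polarization $Q$ and limit mixed Hodge structure $(M, F)$, and
write $e_{ab} = e_a \otimes e_b$. Extend these data to $V = H \oplus \ZZ v_0$ by
\[
  N_1 v_0 = e_0, \qquad N_2 v_0 = -e_0, \qquad v_0 \in F^0, \quad v_0 \notin F^1.
\]
This is the admissible extension of the normal function $s_1/s_2$ in
\S\ref{subsec:lowweight}, plus the summand $B$. Its singularity at the origin is not
torsion: since $N_1 = N_2$ on $A$, no rational lift of $1$ is killed by both operators.

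We deform the Hodge filtration. Choose $c \in G_{\CC}$ outside $G^{1,0} + G_{\QQ}$, and
define $\eta \colon A_{\CC} \to B_{\CC}$ by
\[
  \eta(e_1) = (e_{10} + e_{01}) \otimes c, \qquad \eta(e_0) = e_{00} \otimes c.
\]
This map commutes with $N_1$ and $N_2$, and lowers $M$ by one. The same holds for its
adjoint $\eta^{\ast} \colon B_{\CC} \to A_{\CC}$, and $\chi = \eta - \eta^{\ast}$ is an
infinitesimal isometry of $(H_{\CC}, Q)$. Extend $\chi$ to $V_{\CC}$ by
$\chi(v_0) = (e_{10} - e_{01}) \otimes c$. It still commutes with $N_1$ and $N_2$.

On $H$, the operator $e^{\chi}$ acts trivially on $\Gr^M$. So $(M, e^{\chi}F)$ is a mixed
Hodge structure, polarized by every element of the open monodromy cone, and each $N_j$
lowers $e^{\chi}F$ by one. By \cite[Proposition~4.66]{CKS}, $e^{N(z)}e^{\chi}F$ is a
nilpotent orbit. It defines a polarized variation $\shH$ of weight $-1$ on a small
punctured bidisk. The same formula on $V$ defines an extension of $\ZZ(0)$ by $\shH$. It
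is admissible, because the limit Hodge filtration exists and the relative weight
filtrations have not changed. Its local system has not changed either, so $\Ner(\shH)$
has a component of infinite order over the origin.

It remains to see that $\Ner(\shH)$ is Hausdorff. The operators $N_j$ vanish on
\[
  M_{-2}H = \QQ e_0 \oplus (e_{00} \otimes G_{\QQ}),
\]
and $\chi$ vanishes on the second summand. For every $w \in \CC^2$, therefore,
\[
  M_{-2}H_{\CC} \cap e^{N(w)}e^{\chi}F^{-1}
    = \CC (e_0 + e_{00} \otimes c) \oplus (e_{00} \otimes G^{1,0}).
\]
By the choice of $c$, this space contains no nonzero rational vector. So for every arc
$f$ through the origin, $H_f$ has no nonzero Hodge class of type $(-1,-1)$.

Now let $\nu$ be any admissible normal function near the origin such that
$\bar{\Gamma}_{\nu}$ meets the central fiber. By Corollary~\ref{cor:arc} and
Lemma~\ref{lem:Nv}, its extension contains an integral lift of $1$ that is killed by
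$N_1$ and $N_2$. So $\nu$ has no singularity at the origin. At its other points, $D$ is
smooth, and Proposition~\ref{prop:easy} applies. By Lemma~\ref{lem:hausdorff},
$\Ner(\shH)$ is Hausdorff. This proves Theorem~\ref{thm:E}(b). \qed

\end{document}
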